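\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Wooley's lower bound for cubic hypersurfaces]{A short proof of Wooley's lower bound for non-conical cubic hypersurfaces of large dimension}
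\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumaraswamy and Rome proved that a non-conical cubic hypersurface in $\PP_{\QQ}^{n-1}$ has $\gg B^{n-9}$ rational points of height at most $B$ when $n\geq 39$, as predicted by Wooley. We give a short proof, which works for all $n\geq 30$. When the classical circle method does not apply, the Hessian singles out a linear section of codimension at most five, on which enough points can be found by solving linear equations or by representing integers by one fixed quadratic form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a non-zero cubic form in $n$ variables with integer coefficients, and let $X\subset\PP_{\QQ}^{n-1}$ be the hypersurface $C=0$. For $n\geq 10$, Lewis~\cite{L52} proved that $X$ has a point over every field $\QQ_p$. The existence of a rational point was established by Davenport~\cite{D63} for $n\geq 16$, by Heath-Brown~\cite{HB07} for $n\geq 14$, and in a recent preprint of Bonolis, Browning, Glas and Wang~\cite{BBGW} for $n\geq 10$. Our concern is the number of such points, as measured by
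$$
N(X,B)=\#\{x\in X(\QQ): H(x)\leq B\},
$$
where $H$ is the standard height on projective space.

Most general results on $N(X,B)$ involve the $h$-invariant $h(C)$, the least codimension of a subspace of $\QQ^n$ on which $C$ vanishes. The points of such a subspace already give
\begin{equation}\label{eq:trivial}
N(X,B)\gg B^{n-h(C)}\qquad\text{if } n\geq h(C)+2.
\end{equation}
When $h(C)$ is large, the circle method produces $\gg B^{n-3}$ integer zeros of size at most $B$. This is due to Davenport and Lewis~\cite{DL64} for $h(C)\geq 17$, and to Bernert~\cite{B23}, building on~\cite{HB07}, for $h(C)\geq 14$. On the other hand, there are cubic forms in nine variables with no non-trivial rational zero, and the cone in $\PP^{n-1}$ defined by such a form has only $O(B^{n-9})$ points of height at most $B$. Wooley~\cite{W99} proposed that this is the worst case.

\begin{conjecture}[Wooley]\label{conj}
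If $n\geq 10$, then $N(X,B)\gg B^{n-9}$ as $B\to\infty$ for every cubic hypersurface $X\subset\PP_{\QQ}^{n-1}$.
\end{conjecture}

Kumaraswamy and Rome~\cite[Theorem 1.5]{KR} proved the conjecture when $X$ is not a cone and $n\geq 39$. The purpose of this article is to give a simpler proof of their theorem. The argument also saves some variables.

\begin{theorem}\label{thmw}
Let $n\geq 30$, and let $X\subset\PP_{\QQ}^{n-1}$ be a cubic hypersurface that is not a cone. Then $N(X,B)\gg B^{n-9}$ as $B\to\infty$, with an implied constant depending only on $X$.
\end{theorem}

The proof in~\cite{KR} starts from Bernert's theorem, projects away from a largest linear subspace of $X$, and counts points on the fibres. These are quadrics or hyperplanes with growing coefficients. The quadrics call for an asymptotic formula that is uniform in the coefficients, and for lower bounds on a varying singular series. The latter rest on the Ekedahl sieve, a classification of degenerate families of quadratic forms, and character sums over finite fields. The hyperplanes call for bounds of dimension growth type.

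We need none of these results. The circle method enters only through two classical statements about a single fixed form: the estimate behind the $17$-variable theorem of Davenport and Lewis, and the asymptotic formula for representations by a quinary quadratic form. Everything else is linear algebra and elementary counting. We note that~\cite[Theorem 2.1]{KR} also gives exponents that depend on $h(C)$ and sometimes exceed $n-9$. We do not reprove these refinements.

\subsection*{Notation}
Put $V=\QQ^n$. Subspaces are always rational, and $\codim$ means codimension in $V$. We write $|\cdot|$ for the maximum norm, and $\Phi$ for the symmetric trilinear form with $\Phi(\z,\z,\z)=C(\z)$. Thus $X$ is non-conical precisely when $\Phi(\z,V,V)=0$ implies $\z=\mathbf{0}$. For any rational cubic form $G$, we let $N(G,B)$ be the counting function of the hypersurface $G=0$. Implied constants may depend on the forms involved, and lower bounds are asserted for large $B$. A rational change of variables alters heights by bounded factors. Hence a bound $N(C|_U,B)\gg B^{\kappa}$, in any coordinates on a subspace $U\subset V$, implies $N(X,B)\gg B^{\kappa}$.

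\section{Overview of the proof}\label{sectionsketch}

We do not divide into cases according to whether $h(C)$ is large. We use instead the condition that Weyl differencing actually requires, namely that
\begin{equation}\label{eq:bilinear}
\#\{(\uu,\vv)\in\ZZ^{2n}: |\uu|,|\vv|\leq P,\ \Phi(\uu,\vv,V)=0\}\ll P^{2n-17}
\end{equation}
for $P\geq 1$. The following consequence of the classical theory is recalled in Section~\ref{secprelim}.

\begin{proposition}\label{propcircle}
If $n\geq 10$, $X$ is not a cone and~\eqref{eq:bilinear} holds, then $N(X,B)\gg B^{n-4}$.
\end{proposition}

If~\eqref{eq:bilinear} fails, an argument of Davenport gives two large subspaces $T$ and $K$ with $\Phi(T,K,K)=0$. Davenport and Lewis used this to bound $h(C)$, since $C$ vanishes on $T\cap K$. The idea of our proof is to keep $T+K$ as well. On $T+K$, the form $C$ is linear in the directions of $T\cap K$. Moreover, if $T\cap K$ is too small to supply $B^{n-9}$ points, then $T+K$ has codimension at most six, and six is exactly the gap between the exponents $n-3$ and $n-9$.

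\subsection{The fibration method}
We will count points on cubic forms of two shapes. The first is
\begin{equation}\label{eq:linear}
G(\x,\y)=x_1Q_1(\y)+\dots+x_kQ_k(\y)+R(\y),\qquad \y=(y_1,\dots,y_s),
\end{equation}
where $k\geq 3$, the $Q_i$ are \emph{linearly independent} rational quadratic forms, and $R$ is a rational cubic form. Let $m=k+s$ be the number of variables.

\begin{theorem}\label{thmcoprime}
Let $G$ be as in~\eqref{eq:linear}. If $Q_1,\dots,Q_k$ have no common factor in $\QQ[\y]$, then
$$
N(G,B)\gg B^{m-3-2(s-2)/(k+2)}.
$$
\end{theorem}

\begin{theorem}\label{thmfactor}
Let $G$ be as in~\eqref{eq:linear}, with $h(G)\geq 4$. If $Q_1,\dots,Q_k$ have a common factor in $\QQ[\y]$, then $k\leq s$ and $N(G,B)\gg B^{m-5}$.
\end{theorem}

The second shape is a family of quadrics with the same quadratic part, up to scaling.

\begin{theorem}\label{thmquadric}
Let $G=wF(x_1,\dots,x_5)+R(w,y_1,\dots,y_{m-6})$ be a rational cubic form in $m$ variables, where $F$ is a non-singular quadratic form. If $h(G)\geq 3$, then $N(G,B)\gg B^{m-4}$.
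\end{theorem}

These three results are proved in Sections~\ref{seclinear} and~\ref{secmodulus}. Fibrations of this kind go back to Watson~\cite{W67}. Our treatment of~\eqref{eq:linear} follows the plan of~\cite[\S 7]{KR}: control short lattice vectors on average if the $Q_i$ are coprime, and use the common factor as a modulus if they are not. The exponent obtained there, for $k\geq 5$ and $h(G)\geq 8$, is $m-3-\ve$. Our weaker exponents allow much shorter proofs. Completing the square to reach a fixed quadratic form is also a step in~\cite[\S 6.1]{KR}.

\subsection{Finding a linear section}
The next lemma is Davenport's argument~\cite{D63,DL64}, in the language of tangent spaces used in~\cite[\S 1.4]{RM19} and~\cite[\S 3]{BBGW}. Its special case $d=n$ corresponds to~\cite[Lemma 3]{W67} and~\cite[Lemma 2.5]{KR}. We include the standard proof.

\begin{lemma}\label{lemmatangent}
Let $M(\vv)$ be a symmetric matrix of rational linear forms in $\vv\in V$. Let $S\subset V$ be a non-empty set on which $M$ has constant rank $r$, and let $d$ be the dimension of the Zariski closure of $S$. Then there exists $\vv\in S$ such that, with $K=\ker M(\vv)$, the space
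$$
T=\{\uu\in V: \ba^tM(\uu)\bb=0\text{ for all }\ba,\bb\in K\}
$$
has dimension at least $d$.
\end{lemma}

\begin{proof}
Choose $\vv\in S$ on a $d$-dimensional component of the closure $\overline S$. After a rational change of basis, $M(\vv)=\left(\begin{smallmatrix}A&0\\0&0\end{smallmatrix}\right)$ with $A$ invertible of order $r$. For $i,j>r$, let $\Delta_{ij}$ be the minor of $M$ with rows $1,\dots,r,i$ and columns $1,\dots,r,j$. It vanishes on $\overline S$, and
$$
\Delta_{ij}(\vv+t\uu)=t\det(A)\,M(\uu)_{ij}+O(t^2).
$$
So the rational linear forms $M(\uu)_{ij}$ with $i,j>r$, which define $T$, vanish on the Zariski tangent space of $\overline S$ at $\vv$. That space has dimension at least $d$.
\end{proof}

Pairs of subspaces with $\Phi(T,K,K)=0$ also play a part in the recent existence theorems of~\cite{BBGW} and~\cite{DW}. Here they lead to the main theorem as follows.

\begin{proof}[Proof of Theorem~\ref{thmw}]
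By~\eqref{eq:trivial} and Proposition~\ref{propcircle}, we may assume that $h(C)\geq 10$ and that~\eqref{eq:bilinear} fails. The restriction of $C$ to a subspace of codimension at most $5$ then has $h$-invariant at least $5$. We will apply Theorems~\ref{thmfactor} and~\ref{thmquadric} only to such restrictions, so their hypotheses on $h$ will always hold.

Let $M(\vv)$ be the matrix of $\Phi(\vv,\cdot,\cdot)$. For each rank $r$ that occurs, let $S_r$ be the set of $\vv\in\ZZ^n$ at which $M$ has rank $r$, and let $d_r$ be the dimension of its Zariski closure. There are $O(P^{d_r})$ vectors $\vv\in S_r$ with $|\vv|\leq P$, and each contributes at most $(2P+1)^{n-r}$ pairs to~\eqref{eq:bilinear}. Hence $d_r+n-r\geq 2n-16$ for some $r$. Lemma~\ref{lemmatangent} now gives subspaces $T,K\subset V$ with
$$
\Phi(T,K,K)=0,\qquad \codim T+\codim K\leq (n-d_r)+r\leq 16.
$$

Set
$$
L=T\cap K,\qquad U=T+K,\qquad c=\codim U,\qquad s=\dim U/L.
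$$
Both $\Phi(L,L,T)$ and $\Phi(L,L,K)$ vanish, so $\Phi(L,L,U)=0$. In particular $C$ vanishes on $L$, whence $c+s=\codim L\geq 10$. Since $\codim L+\codim U=\codim T+\codim K$, we obtain
\begin{equation}\label{eq:budget}
2c+s\leq 16\qquad\text{and}\qquad c\leq 6.
\end{equation}
For $\x\in L$ and $\y$ in a fixed complement of $L$ in $U$, we have
\begin{equation}\label{eq:section}
C(\x+\y)=3\Phi(\x,\y,\y)+C(\y).
\end{equation}
The linear map that sends $\x\in L$ to the quadratic form $\Phi(\x,\y,\y)$, in $s$ variables, has kernel
$$
E=\{\x\in L:\Phi(\x,U,U)=0\}.
$$
Let $k=\dim L/E$ be its rank. For $\vv\in V$, let $F_{\vv}$ be the quadratic form $\x\mapsto\Phi(\vv,\x,\x)$ on $E$. There are three cases.

\medskip
\noindent\emph{Case 1: $k\geq c+5$.} If $c=6$, then $s\leq 4$ and $k\leq s(s+1)/2\leq 10$, a contradiction. So $c\leq 5$. By~\eqref{eq:section}, $C|_U$ is a form of the shape~\eqref{eq:linear}, together with $\dim E$ variables that do not appear. Each absent variable multiplies the number of points by at least $B$, so we may use Theorems~\ref{thmcoprime} and~\ref{thmfactor} with $m=\dim U=n-c$.

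If the $Q_i$ have no common factor, it is enough to note that
$$
\frac{2(s-2)}{k+2}\leq\frac{28-4c}{c+7}\leq 6-c.
$$
The first inequality comes from~\eqref{eq:budget}, and the second says that $c^2-3c\leq 14$, which is true for $0\leq c\leq 5$. If the $Q_i$ have a common factor, then $c+5\leq k\leq s\leq 16-2c$. Thus $c\leq 3$, and $N(X,B)\gg B^{n-8}$.

\medskip
\noindent\emph{Case 2: $k\leq c+4$, and every $F_{\vv}$ has rank at most $4$.} Here $\codim E=c+s+k\leq 20$, by~\eqref{eq:budget}. Apply Lemma~\ref{lemmatangent} to the matrix of $F_{\vv}$, taking for $S$ the Zariski dense set on which its rank is maximal. We get a subspace $L'\subset E$ with
$$
\codim L'\leq 24,\qquad \Phi(L',L',V)=0.
$$
As in~\eqref{eq:section}, $C$ itself then has the shape~\eqref{eq:linear}, with $s'\leq 24$ variables $y_i$ and $k'\geq n-24\geq 6$ variables $x_i$. The $Q_i$ are linearly independent because $X$ is not a cone. Since $2(s'-2)/(k'+2)\leq 44/8<6$, Theorems~\ref{thmcoprime} and~\ref{thmfactor} give $N(X,B)\gg B^{n-9}$.

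\medskip
\noindent\emph{Case 3: some $F_{\vv}$ has rank at least $5$.} Then $\vv\notin U$, so $U'=U\oplus\QQ\vv$ has codimension $c-1\leq 5$. Let $\x$ range over a five-dimensional subspace of $E$ on which $F_{\vv}$ is non-singular, and let $\y$ range over a complement of this subspace in $U$. As $\Phi(\x,U,U)=0$, we have
$$
C(\x+\y+w\vv)=3w\bigl(F_{\vv}(\x)+\Phi(\x,\vv,2\y+w\vv)\bigr)+C(\y+w\vv).
$$
Complete the square, by translating $\x$ by a rational linear function of $(w,\y)$. This puts $C|_{U'}$ in the shape required by Theorem~\ref{thmquadric}, with $m\geq n-5$. Hence $N(X,B)\gg B^{n-9}$.
\end{proof}

\section{Preliminaries}\label{secprelim}

\subsection{The circle method for a cubic form}
We quote the following classical result.

\begin{theorem}\label{thmclassical}
Let $C$ be an integral cubic form in $n$ variables that satisfies~\eqref{eq:bilinear}. Then
$$
\#\{\z\in\ZZ^n:|\z|\leq B,\ C(\z)=0\}=(\mu+o(1))B^{n-3},
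$$
where $\mu$ is the product of the local densities. We have $\mu>0$ if $C$ has a non-singular zero over $\RR$ and over every $\QQ_p$.
\end{theorem}

This is the analytic half of the work of Davenport and Lewis~\cite{DL64}. With the hypothesis in the form~\eqref{eq:bilinear}, it is the case of one cubic form in Schmidt~\cite[Propositions I and II$_0$]{S85}. There the invariant $g$ is required to exceed $16$, and~\eqref{eq:bilinear} gives $g\geq 17$. To recall where the number comes from: under~\eqref{eq:bilinear}, Weyl differencing bounds the exponential sum at $\alpha$ by $O(B^{n-17\theta/8+\ve})$, unless $\|q\alpha\|\leq B^{\theta-3}$ for some positive integer $q\leq B^{\theta}$. The exceptional $\alpha\in[0,1]$ have measure $O(B^{2\theta-3})$, and $17/8>2$.

\begin{proof}[Proof of Proposition~\ref{propcircle}]
The form $C$ has a non-trivial zero $\ba$ over each completion of $\QQ$. Over $\RR$ this holds because the degree is odd, and over $\QQ_p$ it is Lewis's theorem~\cite{L52}. Suppose that $\ba$ is singular. As $X$ is not a cone, there is a vector $\bb$ with $\Phi(\ba,\bb,\bb)\neq 0$. Then
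$$
C(t\ba+\bb)=3t\Phi(\ba,\bb,\bb)+C(\bb)
$$
has a simple root $t$, which gives a non-singular zero of $C$. Theorem~\ref{thmclassical} therefore supplies $\gg B^{n-3}$ non-zero integer solutions with $|\z|\leq B$. Each rational point accounts for at most $2B$ of them.
\end{proof}

\subsection{Representations by a fixed quadratic form}

\begin{lemma}\label{lemmaquadratic}
Let $F$ be a non-singular integral quadratic form in five variables that takes a positive value. There is an integer $D\geq 1$ such that, for every large positive integer $\nu$, the equation $F(\x)=D^2\nu$ has $\gg\nu^{3/2}$ integer solutions with $|\x|\ll\nu^{1/2}$.
\end{lemma}

\begin{proof}
Let $\omega\geq 0$ be a smooth bump function of small support around a real solution of $F=1$. The classical asymptotic formula, as stated in~\cite[Theorems 3 and 4]{HB96}, reads
$$
\sum_{F(\x)=t}\omega(t^{-1/2}\x)=\sigma_\infty\mathfrak{S}(t)\,t^{3/2}+O(t^{1+\ve})\qquad(t\to\infty).
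$$
Here $\sigma_\infty>0$ is independent of $t$, and $\mathfrak{S}(t)=\sum_{q\geq 1}A_q(t)$ is the singular series. The term $A_q(t)$ depends only on $t$ modulo $q$, and is $O(q^{-3/2})$ uniformly in $t$, by the bound for quadratic Gauss sums. So $\mathfrak{S}(t)=\mathfrak{S}(0)+O(J^{-1/2})$ whenever $J!\mid t$. Finally $\mathfrak{S}(0)>0$, because a non-singular quinary quadratic form has a non-singular zero over every $\QQ_p$. Take $D=J!$ with $J$ large.
\end{proof}

\subsection{Solutions to cubic congruences}

\begin{lemma}\label{lemmacongruence}
Let $R\in\ZZ[y_1,\dots,y_s]$ be a cubic form that is irreducible over $\QQ$. There is a prime $p$ such that, for every $q=p^e$ with $e\geq 1$, the congruence $R(\y)\equiv 0\pmod q$ has at least $(q/p)^{s-1}$ solutions modulo $q$ with $p\nmid y_1$.
\end{lemma}

\begin{proof}
The polynomial $R(1,y_2,\dots,y_s)$ is irreducible and involves some variable, say $y_s$. Its discriminant with respect to $y_s$ is then non-zero. So we may specialise $y_2,\dots,y_{s-1}$ to integers and obtain a non-constant polynomial $f\in\ZZ[y_s]$ without repeated roots. Infinitely many primes divide some value of $f$, and we choose one, $p$, that does not divide the resultant of $f$ and $f'$. Then $R$ has a zero modulo $p$ with $y_1=1$ and $\partial R/\partial y_s\not\equiv 0$. By Hensel's lemma, each of the $(q/p)^{s-1}$ lifts of its first $s-1$ coordinates extends to a zero modulo $q$.
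\end{proof}

\section{Proof of Theorem~\ref{thmcoprime}}\label{seclinear}

We may assume that $G$ has integer coefficients and that the coefficient $a$ of $y_1^2$ in $Q_1$ is non-zero. Note that $s\geq 2$. Write $\mathbf{q}(\y)=(Q_1(\y),\dots,Q_k(\y))$, and let $g(\y)$ be the greatest common divisor of its entries. Let $\delta>0$ be small and let $Y$ be large.

\subsection{Choosing the fibres}
Call a primitive vector $\y\in\ZZ^s$ with $|\y|\leq Y$ \emph{good} if
\begin{enumerate}
\item $|Q_1(\y)|\geq\delta Y^2$;
\item $\x\cdot\mathbf{q}(\y)\neq 0$ for every $\x\in\ZZ^k$ with $0<|\x|\leq\delta Y^{1/k}$;
\item $g(\y)\leq Y^{2/k}$.
\end{enumerate}
We bound the number of $\y$ that violate each condition. Put $\y'=(y_2,\dots,y_s)$.

If (1) fails, then $y_1$ lies within $\delta^{1/2}Y$ of one of the two complex roots of $Q_1(\cdot,\y')$. This excludes $O(\delta^{1/2}Y^s+Y^{s-1})$ vectors.

In (2) there are $O(\delta^kY)$ vectors $\x$. For each of them, $\x\cdot\mathbf{q}(\y)$ is a non-zero quadratic form in $\y$, so it has at most $2(2Y+1)^{s-1}$ integer zeros with $|\y|\leq Y$. This excludes $O(\delta^kY^s)$ vectors.

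For (3) we eliminate a variable, as in Ekedahl's argument~\cite{E91}. By Gauss's lemma the $Q_i$ are coprime in $\QQ(\y')[y_1]$. Hence the ideal they generate in $\ZZ[\y]$ contains a non-zero polynomial $\rho(\y')$, and $g(\y)\mid\rho(\y')$. Discard the $O(Y^{s-1})$ vectors $\y$ with $\rho(\y')=0$. For each remaining $\y'$, there are $O(Y^{\ve})$ possible values $d$ of $g(\y)$. If $d$ divides $Q_1(t,\y')$ for three integers $t_1<t_2<t_3$, then Lagrange interpolation shows that
$$
d\mid a(t_2-t_1)(t_3-t_1)(t_3-t_2),
$$
so that $t_3-t_1\gg d^{1/3}$. Thus each $d>Y^{2/k}$ arises from $O(Y^{1-2/(3k)})$ values of $y_1$, and (3) excludes $o(Y^s)$ vectors.

There are $\gg Y^s$ primitive vectors in all. Fixing $\delta$ small enough, we are left with $\gg Y^s$ good vectors.

\subsection{Counting solutions to linear equations}
Let $\y$ be good, and put $g=g(\y)$ and $P=Y^{1+2/k}$. The equation $G(\x,g\y)=0$ is equivalent to
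\begin{equation}\label{eq:fibre}
\x\cdot g^{-1}\mathbf{q}(\y)=-R(\y).
\end{equation}
The vector $g^{-1}\mathbf{q}(\y)$ is primitive. So~\eqref{eq:fibre} has integer solutions, and they form a coset of the lattice
$$
\Lambda=\{\x\in\ZZ^k:\x\cdot\mathbf{q}(\y)=0\}.
$$
This lattice has rank $k-1$, and its determinant is the Euclidean length of $g^{-1}\mathbf{q}(\y)$, which is $O(Y^2)$. A Minkowski-reduced basis $\bb_1,\dots,\bb_{k-1}$ of $\Lambda$ therefore satisfies $\prod_i|\bb_i|\ll Y^2$. By (2), each $|\bb_i|\gg Y^{1/k}$, and it follows that each
$$
|\bb_i|\ll Y^{2-(k-2)/k}=P.
$$

By (1) and (3), the real solution $(-gR(\y)/Q_1(\y),0,\dots,0)$ of~\eqref{eq:fibre} has size $O(gY)=O(P)$. It differs from some integer solution $\x_0$ by $\sum_i\theta_i\bb_i$ with $0\leq\theta_i<1$, so $|\x_0|\ll P$. The vectors $\x_0+\sum_i n_i\bb_i$, with integers $0\leq n_i\leq P/|\bb_i|$, now give at least
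$$
\prod_{i=1}^{k-1}\frac{P}{|\bb_i|}\gg P^{k-1}Y^{-2}
$$
solutions of~\eqref{eq:fibre} of size $O(P)$.

The resulting points $(\x:g\y)$ have height $O(P)$. Each occurs at most twice, since it determines the primitive vector $\y$ up to sign, and then $g$ and $\x$. Summing over good $\y$, we obtain
$$
\gg P^{k-1}Y^{s-2}=P^{m-3-2(s-2)/(k+2)}
$$
points. Taking $P$ to be a small constant multiple of $B$ proves the theorem.\qed

\section{Proof of Theorems~\ref{thmfactor} and~\ref{thmquadric}}\label{secmodulus}

In both proofs, $q$ runs over the large powers of a prime $p$ given by Lemma~\ref{lemmacongruence}. As $p$ is fixed, the bound $N(G,B)\gg B^{\kappa}$ follows once we have $\gg q^{\kappa}$ points of height $O(q)$ for every such $q$. For a given $q$, the integer zeros we construct all have the same non-zero coordinate $w$, so they represent distinct projective points.

\subsection{Proof of Theorem~\ref{thmfactor}}
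Since the $Q_i$ are linearly independent, their common factor is a linear form $w$, and $Q_i=wl_i$ with $l_1,\dots,l_k$ linearly independent. In particular $k\leq s$. As $k\geq 3$, we may relabel so that $w,l_1,l_2$ are linearly independent. Use $w$, $z_1=l_1$ and $z_2=l_2$ as coordinates, and rename the remaining variables other than $x_1,x_2$ as $z_3,\dots,z_{m-3}$. After rescaling $G$, $x_1$ and $x_2$, we have
$$
G=w(x_1z_1+x_2z_2)+S(w,\z),
$$
where $S$ is an integral cubic form.

Let $S_0$ be the form in $m-4$ variables obtained by setting $w=z_2=0$ in $S$. It is non-zero and irreducible, for otherwise $h(G)\leq 3$. By Lemma~\ref{lemmacongruence}, there are $\gg q^{m-5}$ choices of integers $z_1,z_3,\dots,z_{m-3}\in[0,q)$ with $q\mid S_0$ and $p\nmid z_1$. For each choice, put $w=z_2=q$. Then $G=0$ becomes
$$
x_1z_1+x_2q=-S(q,\z)/q,
$$
and the right-hand side is an integer of size $O(q^2)$. Since $z_1$ is coprime to $q$, there is an integer solution with $0\leq x_1<q$, and this has $x_2\ll q$. We have found $\gg q^{m-5}$ points of height $O(q)$.\qed

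\subsection{Proof of Theorem~\ref{thmquadric}}
We may assume that $F$ and $R$ are integral and, replacing $w$ by $-w$ if necessary, that $F$ takes a positive value. The form $R(0,\y)$ is non-zero and irreducible, for otherwise $h(G)\leq 2$. Choose $\bb\in\ZZ^{m-6}$ with $R(0,\bb)<0$. For $\uu\in[0,1)^{m-6}$ and $t\geq 1$ we have
$$
R(1,t\bb+\uu)=t^3R(0,\bb)+O(t^2).
$$
So we can fix an integer $t$ such that $R(1,\cdot)\leq -1$ on the cube $\Omega=t\bb+[0,1)^{m-6}$.

The integer points of $q\Omega$ form a complete set of residues modulo $q$. By Lemma~\ref{lemmacongruence}, $\gg q^{m-7}$ of them satisfy $q\mid R(0,\y)$. For each such $\y$, the number
$$
\nu=-R(q,\y)/q=-q^2R(1,\y/q)
$$
is an integer with $q^2\leq\nu\ll q^2$. With $D$ as in Lemma~\ref{lemmaquadratic}, we have
$$
G(\x,Dq,D\y)=Dq\bigl(F(\x)-D^2\nu\bigr),
$$
and this vanishes for $\gg q^3$ integer vectors $\x$ with $|\x|\ll q$. In total we obtain $\gg q^{m-4}$ points of height $O(q)$.\qed

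\end{document}
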